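\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\newenvironment{inproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{Edge-partitioning graphs into paths and trees:\\ linear degree and few leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find an absolute constant $C$ such that every $3$-edge-connected graph with minimum degree at least $C\ell$ and size divisible by $\ell$ decomposes into paths of length $\ell$. This determines the order of the degree needed in a theorem of Klimo\v{s}ov\'a and Thomass\'e, whose proof requires at least exponential degree. We also prove the extension to trees that they conjectured: if a tree $T$ has $\ell$ edges and $m$ leaves, then every $400m$-edge-connected graph with minimum degree at least $10^6\ell^4$ and size divisible by $\ell$ decomposes into copies of $T$. The linear dependence on $m$ is best possible. In particular, the Bar\'at--Thomassen conjecture holds with a polynomial bound.
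\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple, while multigraphs may have loops and parallel edges. A loop adds two to the degree, and a multigraph with one vertex counts as $k$-edge-connected for every $k$. We write $e(G)$ for the number of edges of $G$, called its {\em size}, and $d_G(X)$ for the number of edges with exactly one end in $X\subseteq V(G)$. The {\em length} of a path or a trail is its size.

A {\em $T$-decomposition} of $G$ is a partition of $E(G)$ into copies of $T$. The following statement was conjectured by Bar\'at and Thomassen~\cite{BT}. It was established for stars by Thomassen~\cite{Tflow}, for paths by Botler, Mota, Oshiro and Wakabayashi~\cite{BMOW}, and in general by Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT}.

\begin{theorem}[\cite{BHLMT}]\label{thm:BT}
Each tree $T$ admits a number $k_T$ such that all $k_T$-edge-connected graphs of size divisible by $e(T)$ have a $T$-decomposition.
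\end{theorem}

For paths, most of the connectivity can be traded for minimum degree. Bensmail, Harutyunyan, Le and Thomass\'e~\cite{BHLT} showed that, when the degrees are large, edge-connectivity $24$ suffices and edge-connectivity $2$ does not. Klimo\v{s}ov\'a and Thomass\'e closed this gap.

\begin{theorem}[\cite{KT}]\label{thm:KT}
For each $\ell$ there is a number $d(\ell)$ such that all $3$-edge-connected graphs with minimum degree at least $d(\ell)$ and size divisible by $\ell$ decompose into paths of length $\ell$.
\end{theorem}

No value of $d(\ell)$ is given in~\cite{KT}, and the rainbow structures used there already require degree exponential in $\ell$. Our first result is that linear degree is enough.

\begin{theorem}\label{thm:paths}
There is an absolute constant $C$ such that, for every $\ell$, every $3$-edge-connected graph with minimum degree at least $C\ell$ and size divisible by $\ell$ decomposes into paths of length $\ell$.
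\end{theorem}

This is optimal apart from the value of $C$, since $K_{a,\ell}$ has no path of length $\ell$ when $a<\ell/2$. As far as we know, even the consequence that $k_T=O(\ell)$ for the path $T$ of length $\ell$ is new.

For general trees, the required connectivity cannot be bounded in terms of the maximum degree~\cite{KTforest}. Klimo\v{s}ov\'a and Thomass\'e proposed the number of leaves as the right parameter.

\begin{conjecture}[\cite{KT}]\label{conj:leaves}
Some function $f$ has the following property. If $T$ is a tree with $\ell$ edges and $m$ leaves, then all $f(m)$-edge-connected graphs with minimum degree at least $f(\ell)$ and size divisible by $\ell$ have a $T$-decomposition.
\end{conjecture}

The best general result known to us is due to Hasanvand~\cite{Has}. It assumes edge-connectivity $O(\ell)$ and minimum degree $2^{O(\ell)}$. Our second result lowers the order of both bounds and proves Conjecture~\ref{conj:leaves}.

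\begin{theorem}\label{thm:trees}
Let $T$ be a tree with $\ell$ edges and $m$ leaves. Every $400m$-edge-connected graph with minimum degree at least $10^6\ell^4$ and size divisible by $\ell$ has a $T$-decomposition.
\end{theorem}

In particular $k_T\le 10^6\ell^4$, which confirms Hasanvand's conjecture that $k_T$ is polynomial in $\ell$~\cite[Conjecture~4.2]{Has}.

The connectivity in Theorem~\ref{thm:trees} has the right order, even for $\ell$ much larger than $m$. Let $T$ consist of $m$ paths of length $q$ with a common end. If a copy of $T$ uses $j$ edges of a cut, then its number of edges inside either side is within $jq$ of $0$ or of $\ell$. So if $G$ has a $T$-decomposition and $d_G(A)=k$, then $e(G[A])$ is within $kq$ of a multiple of $\ell=mq$. Joining two dense graphs of suitable sizes by $k$ edges shows that edge-connectivity $\lfloor m/2\rfloor$ is necessary, whatever the minimum degree.

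We have not obtained a linear degree bound for all trees, and we leave it as a conjecture. Up to the constant, it would imply a conjecture of Bar\'at, Gerbner and Thomass\'e (see~\cite[Conjecture~4.1]{Has}).

\begin{conjecture}
Theorem~\ref{thm:trees} holds with edge-connectivity $Cm$ and minimum degree $C\ell$, for some absolute constant $C$.
\end{conjecture}

The proof of Theorem~\ref{thm:paths} rests on {\em absorbers}. These are subgraphs which remain decomposable after giving away any set of edges from a reserve, provided the size stays divisible by $\ell$. As in~\cite{BHLT,KT}, we decompose them by cutting a non-conflicting Eulerian tour of a path-graph. When degrees are linear in $\ell$, two typical paths of length $\ell$ may well intersect, so we keep consecutive paths apart by a vertex colouring. Average degree $O(\ell)$ forces an absorber. Hence the edges outside a maximal family of absorbers form a sparse graph, and we cover it by few paths attached to the absorbers.

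For Theorem~\ref{thm:trees}, we first decide which edge of $T$ each edge of $G$ will play, and only then assemble the copies. Using the cutting procedure of~\cite{KT}, we show that a graph with large even degrees can repair small defects of such an assignment, subject to one congruence modulo $\ell$ at each vertex. To satisfy the congruences we move residues along paths of length at most two, by sliding them along a long path of $T$ whose inner vertices have degree two. Each of them can carry an amount of order $\ell/m$, which is why connectivity $O(m)$ suffices.

Section~\ref{sec:tools} collects general tools and Section~\ref{sec:pathgraphs} treats path-graphs. We construct absorbers in Section~\ref{sec:key} and deduce Theorem~\ref{thm:paths} in Section~\ref{sec:paths}. Section~\ref{sec:labels} develops labelled graphs, and Section~\ref{sec:trees} proves Theorem~\ref{thm:trees}. Both theorems are trivial for $\ell=1$, so from now on $\ell\ge2$.

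\section{Tools}\label{sec:tools}

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:join} Every even set of vertices of a tree is the set of odd-degree vertices of some subgraph of the tree. Consequently, the union of two edge-disjoint spanning trees contains a spanning closed trail.
\item\label{F:orient} Every multigraph has an {\em almost balanced} orientation, that is, one in which the indegree and the outdegree of each vertex differ by at most one.
\item\label{F:round} (Integrality of flows.) Suppose the edges of a bipartite multigraph have weights in $[0,1]$. Then there is a subgraph in which each degree is the weighted degree rounded up or down. Similarly, if a real flow in a digraph has integral excess at each vertex, then its values can be rounded up or down without changing any excess.
\item\label{F:werra} (de Werra~\cite{dW}.) The edges of a bipartite multigraph split into $k$ classes so that each vertex $v$ has $\lfloor \deg v/k\rfloor$ or $\lceil \deg v/k\rceil$ edges in each class. By separating tails from heads, the arcs of a digraph split in the same way with respect to both indegrees and outdegrees.
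\item\label{F:cut} The edges of a maximum cut of a $2k$-edge-connected multigraph form a $k$-edge-connected spanning subgraph.
\end{enumerate}

A $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees~\cite{NW,Tutte}. We control their degrees by the next result.

\begin{theorem}[Singh, Lau~\cite{SL}]\label{thm:SL}
Let $b_v$ be integers. If some probability distribution on the spanning trees of a multigraph gives each vertex $v$ expected degree at most $b_v$, then some spanning tree has degree at most $b_v+1$ at each $v$.
\end{theorem}

\begin{lemma}\label{lem:sparse}
Every $2jk$-edge-connected multigraph has $j$ edge-disjoint spanning trees whose union has degree at most $\deg v/k+2j$ at every vertex $v$.
\end{lemma}

\begin{proof}
Divide $jk$ edge-disjoint spanning trees into $j$ groups of $k$. If $U$ is the union of a group, then Theorem~\ref{thm:SL} gives a spanning tree of $U$ with degrees at most $\deg_U v/k+2$. Now sum over the groups.
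\end{proof}

The following theorem allows us to find many edge-disjoint paths or trees simultaneously.

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:haxell}
Let $\mathcal F_1,\dots,\mathcal F_n$ be families of sets of size at most $q$. Suppose that for every nonempty $I\subseteq[n]$ and every set $X$ with $|X|\le(2q-1)(|I|-1)$, some member of $\bigcup_{i\in I}\mathcal F_i$ is disjoint from $X$. Then there are pairwise disjoint sets $F_i\in\mathcal F_i$, $i\in[n]$.
\end{theorem}

Call a subgraph $H'$ of a multigraph $H$ {\em thick} if $\deg_{H'}u\ge\deg_H u/4$ for all $u\in V(H')$. A {\em $q$-request} at a vertex $v$ is a family of edge sets, each of size at most $q$, such that every thick subgraph containing $v$ contains a member of the family. For instance, the paths of length $q$ starting at $v$ form a $q$-request if $H$ is a graph of minimum degree at least $4q$.

\begin{lemma}\label{lem:requests}
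If at most $\deg_H v/(8q)$ $q$-requests are placed at each vertex $v$ of $H$, then one can choose pairwise disjoint members of all the requests.
\end{lemma}

\begin{proof}
Let $I$ be a nonempty set of requests and let $X$ be a set of fewer than $2q|I|$ edges. Delete $X$, and then keep deleting vertices whose degree has dropped below a quarter of its original value. Let $s$ be the sum of the original degrees of the deleted vertices. An edge incident with a deleted vertex either lies in $X$ or disappears with the first of its ends to be deleted. Thus $s\le2|X|+2\cdot s/4$, and so $s<8q|I|$.

The vertices carrying the requests of $I$ have total degree at least $8q|I|$, so one of them survives. The remaining subgraph is thick and avoids $X$. Hence Theorem~\ref{thm:haxell} applies.
\end{proof}

Next we recall the theorem on orientations modulo $k$, in the form stated in~\cite{Mer}.

\begin{theorem}[Lov\'asz, Thomassen, Wu, Zhang~\cite{LTWZ}]\label{thm:LTWZ}
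Let $H$ be a $(3k-2)$-edge-connected multigraph and let $g:V(H)\to\mathbb Z$ satisfy $\sum_v g(v)\equiv e(H)\pmod k$. Then $H$ has an orientation in which every vertex $v$ has outdegree congruent to $g(v)$ modulo $k$.
\end{theorem}

For a function $x$ on the arcs of a digraph, let $\partial x(v)$ be its sum over the arcs entering $v$ minus its sum over the arcs leaving $v$.

\begin{lemma}\label{lem:flow}
Let $h,p$ be positive integers with $hp\ge\ell$, and let $\Gamma$ be an orientation of a multigraph with $3p$ edge-disjoint spanning trees. If $\beta:V(\Gamma)\to\mathbb Z$ has sum divisible by $\ell$, then there is $x:E(\Gamma)\to\{0,\dots,h\}$ with $\partial x\equiv\beta\pmod\ell$.
\end{lemma}

\begin{proof}
Put $u=\ell/p\le h$ and let $F$ be one of the trees. Working from the leaves to a root, choose real values in $[0,u)$ on $F$ so that $\beta(v)-\partial x(v)=u\gamma(v)$ with $\gamma(v)\in\mathbb Z$ at every vertex except the root. The sum of $\beta-\partial x$ is a multiple of $pu$. So the same holds at the root, and $\sum_v\gamma(v)\equiv0\pmod p$.

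By Theorem~\ref{thm:LTWZ}, we can reverse some arcs outside $F$ so that the outdegree of each $v$ changes by $\gamma(v)$ modulo $p$. Put $x=u$ on these arcs and $x=0$ on the other arcs outside $F$. Now $\partial x(v)-\beta(v)\in\ell\mathbb Z$ for all $v$. In particular $\partial x$ is integral, and we round $x$ by~\ref{F:round}.
\end{proof}

We need two results on matroids. The first is Rado's theorem~\cite{Rado}. Given sets $E_v$ and integers $f(v)\ge0$, there are disjoint sets $I_v\subseteq E_v$ of sizes $f(v)$ with independent union, provided that $\bigcup_{v\in Z}E_v$ has rank at least $\sum_{v\in Z}f(v)$ for every $Z$. The second is Edmonds' theorem~\cite{Edm}. A vector lying in the independence polytopes of two matroids is a convex combination of their common independent sets.

Finally, we use two forms of the Local Lemma. The symmetric form~\cite{EL} says that events of probability at most $p$, each mutually independent of all but $d\ge1$ others, can all be avoided if $4pd\le1$. For the other form, consider finitely many independent uniformly random bijections between finite sets. An event is {\em canonical} if it prescribes some values of these bijections. Two canonical events are {\em related} if, in one of the bijections, both prescribe the image of the same element or both prescribe the preimage of the same element.

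\begin{lemma}[Local Lemma for bijections, see~\cite{LS,HS}]\label{lem:LLL}
Let $\mathcal B$ be a family of canonical events. Suppose that for each $B\in\mathcal B$, the probabilities of the members of $\mathcal B$ related to $B$, including $B$ itself, sum to at most $1/4$. Then with positive probability no event of $\mathcal B$ occurs.
\end{lemma}

\section{Path-graphs}\label{sec:pathgraphs}

Slightly extending a notion from~\cite{BHLT}, we call a family of edge-disjoint trails a {\em path-graph}. We view it as a multigraph in which each trail is an edge joining its two ends. If this multigraph is a tree with vertex set $W$, we speak of a {\em path-tree on $W$}. The trails may intersect each other and may pass through vertices outside $W$.

A trail is {\em $\ell$-simple} if each of its segments of length at most $\ell$ is a path. An $\ell$-simple trail of length divisible by $\ell$ can be cut into paths of length $\ell$.

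Our first lemma is the exchange argument of Lov\'asz~\cite{Lov}. What matters to us is that it never moves the first vertex of a path. Paths consisting of a single vertex are allowed.

\begin{lemma}\label{lem:lovasz}
Let $\mathcal P$ be a family of edge-disjoint directed paths in a graph $L$, such that every vertex is the last vertex of exactly two of them. Then the members of $\mathcal P$ can be replaced by paths with the same first vertices which partition $E(L)$, and such that every vertex is the last vertex of at most three of them.
\end{lemma}

\begin{proof}
Suppose that every vertex $x$ is the last vertex of some path $P_x$ of the current family, and let $uv$ be an unused edge. We show how to insert $uv$ so that the number of paths ending at $u$ drops by one, the number ending at $v$ grows by one, and the other numbers are unchanged.

Put $u_0=u$. As long as $P_{u_i}$ contains $v$, let $u_{i+1}$ be the successor of $v$ on $P_{u_i}$. The edge $vu_{i+1}$ lies on only one path, so $u_{i+1}$ determines $u_i$. Also $u_{i+1}\ne u_0$, since $vu_0$ is unused. Hence the vertices $u_i$ are distinct, and we reach some $u_k$ with $v\notin P_{u_k}$. For each $i<k$, replace the edge $vu_{i+1}$ of $P_{u_i}$ by $vu_i$. The result is a path with the same first vertex and with last vertex $u_{i+1}$. Finally, append $u_kv$ to $P_{u_k}$.

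Now partition the unused edges into cycles and paths, no two of the paths having a common end. Insert the cycles and then the paths, each one edge by edge in its natural order. At all times every vertex is the last vertex of between one and three members of the family.
\end{proof}

Starting from one-vertex paths, we see in particular that every graph decomposes into paths with at most five ends at each vertex.

The next lemma is the place where $3$-edge-connectivity is needed. The splitting step in its proof is a simple case of a theorem of Bang-Jensen, Frank and Jackson~\cite{BFJ}.

\begin{lemma}\label{lem:connect}
Let $H$ be a loopless $3$-edge-connected multigraph whose vertex set is partitioned into $V$ and $W\neq\emptyset$. Suppose that $d_H(Z)\ge15|Z|$ for all $Z\subseteq V$. Then $H$ contains a path-tree on $W$ and, for each $v\in V$, two paths from $W$ to $v$, such that all these paths are edge-disjoint and have no inner vertex in $W$.
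\end{lemma}

\begin{proof}
For $Z\subseteq V$, let $E_Z$ be the set of edges incident with $Z$. By $3$-edge-connectivity, if $Z\ne\emptyset$ then $H-E_Z$ has at most $|Z|+d_H(Z)/3$ components. So the rank of $E_Z$ in the cographic matroid of $H$ is at least
\[
|E_Z|-|Z|-\frac{d_H(Z)}3=\sum_{v\in Z}\frac{\deg v}2+\frac{d_H(Z)}6-|Z|\ge\sum_{v\in Z}\left(\left\lceil\frac{\deg v}2\right\rceil+1\right).
\]
By Rado's theorem, we can direct $\lceil\deg v/2\rceil+1$ edges towards each $v\in V$ so that the remaining edges form a connected spanning subgraph. Direct these so that all vertices are reachable from a fixed $w_0\in W$. The resulting digraph has two properties:
\begin{enumerate}[label=(\roman*)]
\item at each vertex of $V$, the indegree exceeds the outdegree by at least two;
\item each vertex of $W$ is reachable from $w_0$.
\end{enumerate}

To {\em split} arcs $uv$ and $vz$ is to replace them by an arc $uz$, which we discard if it is a loop. This preserves (i). We show that if $v\in V$ has an outgoing arc, then some splitting at $v$ preserves (ii).

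The vertices not reachable from $w_0$ form a subset of $V$ which no arc enters, and by (i) this set is empty. So there is a spanning out-tree $F$ rooted at $w_0$. Let $uv$ be an arc not in $F$. Suppose first that some arc $vz$ is not in $F$, or is in $F$ with $u$ outside the subtree rooted at $z$. Then splitting $uv$ and $vz$ leaves a spanning out-tree. Otherwise $v$ has only one outgoing arc, and we split it with the arc of $F$ entering $v$. All vertices other than $v$ remain reachable.

Repeat this until no arc has its tail in $V$. Then $W$ is spanned by an out-tree, and each $v\in V$ is entered by at least two arcs from $W$. The arcs represent edge-disjoint trails of $H$ with inner vertices in $V$, and we shorten these trails to paths.
\end{proof}

Path-trees of bounded degree with paths of length at most two were introduced in~\cite{BHLT}. We include a proof of the version that we need.

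\begin{lemma}\label{lem:short}
Every $2$-edge-connected graph $H$ contains a path-tree on $V(H)$ of maximum degree at most four whose paths have length one or two.
\end{lemma}

\begin{proof}
We maintain a partition of $V(H)$ into {\em clusters}, with edge-disjoint path-trees on them, and a set of unused {\em live} edges forming a $2$-edge-connected multigraph on the clusters. This multigraph has a rooted spanning tree such that every live edge joins a cluster to one of its ancestors, and every cluster with children is a single vertex. We start with singletons and a depth-first search tree.

Whenever a non-root cluster has no children, we keep only two of its live edges: its tree edge, and one other edge reaching as close to the root as possible, called its {\em back edge}. Every tree edge still lies on a cycle, so $2$-edge-connectivity is preserved.

Let $v$ be a deepest cluster with children. If it has at most two children, we turn their tree edges into paths of length one, merge the children with $v$, and discard loops. If it has at least three children, we set aside one whose back edge reaches closest to the root. We merge two other children, using the path of length two through $v$ formed by their tree edges. Of their two back edges, the one ending farther from the root (either one, in case of a tie) becomes the tree edge of the new cluster. Thanks to the child set aside, every tree edge still lies on a cycle.

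We continue until one cluster remains. At the moment a vertex first belongs to a childless cluster, it is an end of at most two paths and at most two live edges. Later it can gain a path only by giving up a live edge.
\end{proof}

\section{Proof of a key lemma}\label{sec:key}

An {\em absorber} is a nonempty graph $S$ together with a spanning subgraph $R$, its {\em reserve}, such that
\begin{itemize}
\item $R$ has minimum degree at least $240\ell$, and
\item for every $X\subseteq E(R)$ with $\ell\mid e(S-X)$, the graph $S-X$ decomposes into paths of length $\ell$.
\end{itemize}

\begin{lemma}\label{lem:key}
There is an absolute constant $C_0$ such that every graph of average degree at least $C_0\ell$ contains an absorber.
\end{lemma}

Throughout this section $r=1001$. We call a colouring of the vertices with $r$ colours, not necessarily proper, {\em fair} if at each vertex the numbers of neighbours of any two colours differ by a factor of at most $3/2$. Large minimum degree does not guarantee a fair colouring, but we are free to pass to a subgraph.

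\begin{lemma}\label{lem:fair}
For every sufficiently large integer $K$, every graph of average degree at least $80rK$ has a bipartite $K$-edge-connected subgraph with at least two vertices and with a fair colouring.
\end{lemma}

\begin{proof}
Take a bipartite subgraph of minimum degree at least $D=20rK$, with sides $A,B$ where $|A|\ge|B|$. Keep exactly $D$ edges at each vertex of $A$. Colour $B$ at random. By the Chernoff bound, there is an outcome in which more than half of the vertices of $A$ have between $18K$ and $22K$ neighbours of each colour. Delete the other vertices of $A$, and apply the following operations as long as possible.
\begin{enumerate}[label=(\alph*)]
\item If fewer than $K$ edges separate two vertices of $B$ in the same component, delete these edges.
\item If a vertex of $A$ has lost more than $2K$ edges, delete it.
\end{enumerate}
Operation (a) increases the number of components meeting $B$, so it deletes fewer than $K|B|$ edges in total. Hence (b) deletes fewer than $|B|/2\le|A|/2$ vertices, and some vertex of $A$ survives. Let $H$ be its component.

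In $H$, each vertex of $A$ has between $16K$ and $22K$ neighbours of each colour. A cut of $H$ either separates two vertices of $B$ or contains all the edges at some vertex of $A$. So $H$ is $K$-edge-connected.

Now partition the neighbourhood in $H$ of each vertex of $B\cap V(H)$ into groups of sizes between $K$ and $2K$, and colour $A$ at random. The probability that some colour count in a given group deviates from its mean by more than ten percent is at most $2r\exp(-K/(300r))$. Each group meets at most $2KD$ others. For large $K$, the symmetric Local Lemma gives an outcome with no such deviation, and this colouring is fair.
\end{proof}

In outline, the proof of Lemma~\ref{lem:key} sets aside three structures: a spanning tree for connectivity, two path-trees for correcting parities, and many long trails with monochromatic interiors. Whatever else remains is decomposed into paths using at most two colours each. The long trails then separate these paths from each other in an Eulerian tour.

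\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $M$ be a large integer, independent of $\ell$, and put $C_0=800rM$. Let $H$ be given by Lemma~\ref{lem:fair} for $K=10M\ell$, and let $A,B$ be its sides. We show that $H$ is an absorber.

By Lemma~\ref{lem:sparse}, $H$ has five edge-disjoint spanning trees whose total degree $\tau_v$ at each $v$ is at most $\deg_H v/(M\ell)+10\le2\deg_H v/(M\ell)$. Let $H'$ be obtained from $H$ by deleting their edges. Let $\delta_v$ be the least number of neighbours that $v$ has in a single colour in $H$, and put $n_v=\lfloor\delta_v/(40\ell)\rfloor$. By fairness, $\delta_v\ge2\deg_H v/(3r)$. Hence $n_v+1\ge M/(6r)$ and $\tau_v\le120r(n_v+1)/M$. We can therefore fix $M$ so that
\begin{equation}\label{eq:tau}
\tau_v+5r+3\le n_v/2000\qquad\text{for all }v.
\end{equation}
Then in $H'$ each vertex $v$ has between $32\ell n_v$ and $64\ell n_v$ neighbours of each colour.

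By~\ref{F:join}, the first two trees contain a spanning closed trail. Cutting it at its vertices in $A$ gives a connected path-graph on $A$, and hence a path-tree on $A$ whose paths have length two. The next two trees give such a path-tree on $B$. Let $F$ be the fifth tree.

Let $H_0$ consist of the edges of $H'$ whose ends have the same colour. In $H_0$ we request, at each vertex $v$,
\begin{itemize}
\item $n_v$ paths of length $2\ell$ starting at $v$, and
\item for each path $uvu'$ of the two path-trees, a path of length $2\ell-1$ starting at $v$ and avoiding $u$ and $u'$.
\end{itemize}
Each such path can be built greedily in a thick subgraph of $H_0$. There are at most $2n_v\le\deg_{H_0}v/(16\ell)$ requests at $v$. By Lemma~\ref{lem:requests}, all these paths can be chosen edge-disjoint.

Consider a path $uvu'$ of one of the path-trees, and the path $Q$ chosen for it. The last vertex of $Q$ lies on the same side of $H$ as $u$ and $u'$. Therefore, replacing $uvu'$ by a suitable one of the two paths $uv+Q$ and $u'v+Q$ again gives a path-tree. Doing this for each path in turn, we obtain path-trees $\Pi_A$ on $A$ and $\Pi_B$ on $B$ in which all paths have length $2\ell$.

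Call a trail {\em coloured}, of colour $i$, if its length exceeds $\ell$, its inner vertices are distinct and have colour $i$, and its ends do not have colour $i$. The two ends may coincide.

\begin{claim}
There are edge-disjoint coloured trails in $H'$, edge-disjoint from $\Pi_A$ and $\Pi_B$, with the following property. For every vertex $v$ and every colour $i$ other than that of $v$, the number of ends at $v$ of trails of colour $i$ lies between $n_v/2000-1$ and $0.14n_v$. Moreover, the trails use at most $205n_v$ edges of $H'-E(H_0)$ at $v$.
\end{claim}

\begin{inproof}
We start from the requested paths of the first kind, and shorten each of them so that it stops at one of its last $\ell$ vertices. A vertex $x$ lies on at most $64\ell n_x$ of these paths. Give each possible stopping point weight $1/\ell$. By~\ref{F:round}, we can make the choices so that at most $64n_x$ paths stop at $x$. The number $\mu_x$ of path ends at $x$ then satisfies $n_x\le\mu_x\le65n_x$.

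For each pair of distinct colours, give the edges of $H'$ between these colours an almost balanced orientation. Each vertex $x$ has between $16\ell n_x$ and $32\ell n_x$ out-neighbours in each of the $1000$ other colours, and the same bounds hold for in-neighbours. Spread the weight $\mu_x$ evenly over the arcs leaving $x$. Each arc gets weight between $1/(32000\ell)$ and $65/(16000\ell)$. So the arcs entering $v$ from colour $i$ have total weight between $n_v/2000$ and $0.13n_v$.

Apply~\ref{F:round} to the bipartite graph whose sides are the vertices $x$ and the pairs $(v,i)$. It selects exactly $\mu_x$ arcs leaving each $x$, and the number of selected arcs entering $v$ from colour $i$ is within one of their total weight. Use the selected arcs to extend every path by one edge at each end. At most $65n_v$ selected arcs leave $v$, and at most $140n_v$ enter it.
\end{inproof}

Let $R$ consist of the edges of $H'$ which lie neither in $\Pi_A\cup\Pi_B$ nor in the coloured trails. Then $\deg_R v\ge32000\ell n_v-205n_v\ge240\ell$.

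Now let $X\subseteq E(R)$ satisfy $\ell\mid e(H-X)$. By~\ref{F:join}, we can remove from $H-X$ some paths of $\Pi_A$ and $\Pi_B$ so that the remaining graph $J$ has at most one vertex of odd degree on each side. The removed paths have length $2\ell$. So $\ell\mid e(J)$, and it suffices to find an $\ell$-simple Eulerian trail of $J$. If $J$ has two vertices of odd degree, we join them by a dummy edge.

Consider the edges of $J$ outside $F$ and outside the coloured trails. Group them according to the set of colours of their ends, and decompose each group by Lemma~\ref{lem:lovasz} into nontrivial paths with at most five ends at each vertex. We call these paths, the edges of $F$ and the dummy edge {\em plain paths}. Each plain path uses at most two colours. By~\eqref{eq:tau}, the number of plain ends at $v$ is at most
\begin{equation}\label{eq:plain}
5r+\tau_v+1\le n_v/2000-2 .
\end{equation}
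The plain paths and the coloured trails form a path-graph $\Gamma$ with even degrees. It is connected because it contains $F$. For each plain path, choose two different colours not appearing on it, and {\em prescribe} one of them to each of its ends.

\begin{claim}
$\Gamma$ has an Eulerian tour in which consecutive coloured trails have different colours, and each end of a plain path meets a coloured trail of the prescribed colour.
\end{claim}

\begin{inproof}
We follow Kotzig's argument~\cite{Kot}. Call a pairing of the ends at each vertex {\em good} if it obeys the two rules of the claim. A good pairing exists. Indeed, by~\eqref{eq:plain} we can first pair all plain ends at $v$. An even number of coloured ends remains, at least $0.4n_v$ in total and at most $0.14n_v$ of each colour. No colour has a majority, so these ends can be paired as well.

A pairing splits $\Gamma$ into closed trails. Choose a good pairing with as few of them as possible. If two pairs at $v$ lie on different closed trails, then each of the two other ways to pair their four ends merges these trails.

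If all four ends are coloured, then one of these two ways is good. So all pairs of coloured ends at $v$ lie on one closed trail. Next, let a plain end be paired with an end $a$. By~\eqref{eq:plain}, some end $a'$ at $v$ of the same colour as $a$ is paired with a coloured end. Exchanging $a$ and $a'$ gives a good pairing, so these two pairs also lie on one closed trail. Thus all pairs at $v$ lie on the same closed trail. Since $\Gamma$ is connected, there is only one closed trail.
\end{inproof}

Open this tour by deleting the dummy edge, or at any vertex if there is none. We obtain an Eulerian trail of $J$. A segment of length at most $\ell$ cannot contain a whole coloured trail. So it lies within a stretch consisting of the inner vertices of a coloured trail, then a plain path or a single junction vertex, and then the inner vertices of another coloured trail. None of these three parts repeats a vertex, and no colour occurs in two of them. Hence the trail is $\ell$-simple.
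\end{proof}

\section{Proof of Theorem~\ref{thm:paths}}\label{sec:paths}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Put $C=2C_0+30$ and let $G$ satisfy the assumptions. Take a maximal family of edge-disjoint absorbers in $G$, and let $L$ be the spanning subgraph formed by the remaining edges. By Lemma~\ref{lem:key}, the family is nonempty and every subgraph of $L$ has average degree less than $C_0\ell$.

For each absorber $S$, add to $L$ a new vertex $w_S$, joined to every vertex of $S$ by $30$ parallel edges called {\em links}. Let $H$ be the resulting multigraph and $W$ the set of new vertices. We check the assumptions of Lemma~\ref{lem:connect}.

A cut of $H$ containing a link has at least $30$ edges. A cut without links keeps each absorber on one side, so it is also a cut of $G$. Thus $H$ is $3$-edge-connected. Now let $Z\subseteq V(G)$. If at least half of the vertices of $Z$ lie in absorbers, then their links give $d_H(Z)\ge15|Z|$. Otherwise at least half of them have all their edges in $L$, and
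\[
d_H(Z)\ge\sum_{v\in Z}\deg_L v-2e(L[Z])\ge(C/2-C_0)\ell|Z|\ge15|Z|.
\]

Apply Lemma~\ref{lem:connect} and remove the links from the resulting paths. If a path loses the link $w_Sv$, we say that it is {\em attached to $S$ at $v$}. For each $S$, there are at most $30$ attachments to $S$ at any vertex. The paths of the path-tree become paths of $L$, possibly of length zero, attached at both ends. We call them {\em connectors}. They arrange the absorbers into a tree, which we root arbitrarily.

The other paths are attached at their first vertices, and exactly two of them end at each vertex of $G$. By Lemma~\ref{lem:lovasz}, we can replace them by paths with the same attachments which partition the edges of $L$ outside the connectors.

We now treat the absorbers one by one, children before parents. When we reach $S$, each connector from a child of $S$ has already been prolonged at the child's end into an $\ell$-simple trail. We prolong every trail attached to $S$, at its point of attachment, by a path of length less than $\ell$ in the reserve of $S$. The lengths are chosen as follows.
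\begin{itemize}
\item Every trail except the connector to the parent of $S$ gets total length divisible by $\ell$.
\item The connector to the parent, if there is one, is prolonged so that the number of edges left in $S$ is divisible by $\ell$.
\end{itemize}

We require each new path to avoid the at most $\ell$ vertices which immediately precede its starting point on the trail. This keeps the trails $\ell$-simple. Thick subgraphs of the reserve have minimum degree at least $60\ell$, so these are $\ell$-requests. There are at most $30$ of them at each vertex, and Lemma~\ref{lem:requests} satisfies them all.

The trails of the first kind decompose into paths of length $\ell$. If $S$ is not the root, then so does the rest of $S$, by the definition of an absorber. If $S$ is the root, then all edges of $G$ outside the rest of $S$ have now been decomposed. Since $\ell\mid e(G)$, the size of the rest of $S$ is divisible by $\ell$, and it decomposes too.
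\end{proof}

\section{Labelled graphs}\label{sec:labels}

From now on $T$ is a tree with $\ell$ edges, and congruences are modulo $\ell$ unless stated otherwise. The following notions adapt Merker's equitable colourings~\cite{Mer} to graphs which need not be bipartite.

A {\em label} is an ordered pair $(s,t)$ with $st\in E(T)$. Its {\em weight} $w(s,t)$ is one plus the size of the component of $T-st$ containing $t$. Thus
\begin{equation}\label{eq:weights}
w(s,t)+w(t,s)=\ell+1\equiv1\qquad\text{and}\qquad\sum_{t:\,st\in E(T)}w(s,t)=\ell\equiv0.
\end{equation}
A multiset of labels is {\em balanced} if the multiplicity of $(s,t)$ depends only on $s$. By~\eqref{eq:weights}, its total weight is then divisible by $\ell$.

To {\em label} an edge is to give its two halves opposite labels $(s,t)$ and $(t,s)$. A half-edge at $v$ labelled $(s,t)$ indicates that $v$ plays the role of $s$. As in~\cite{KT}, we also allow {\em stubs}, which are additional half-edges with fixed labels and no other half. A labelling of all edges is {\em balanced} if the labels at each vertex, including those of the stubs, form a balanced multiset.

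A {\em pseudo-copy} of a tree in a multigraph is its image under a homomorphism which is injective on edges. A pseudo-copy of $T$ has a natural balanced labelling. In a multigraph of minimum degree at least $2\ell$, a pseudo-copy of any rooted tree with at most $\ell$ edges can be grown greedily from any vertex.

We first show that a balanced labelling with large multiplicities is all we need. For bipartite graphs, a statement of this kind is proved in~\cite{BHLMT} with multiplicity $10^{50\ell}$. We use a similar random gluing, but avoid all bad copies at once.

\begin{lemma}\label{lem:glue}
Suppose that a graph $G$ without stubs has a balanced labelling in which every label occurs at least $N=8\ell^3$ times at every vertex. Then $G$ has a $T$-decomposition.
\end{lemma}

\begin{proof}
For $v\in V(G)$ and $s\in V(T)$, create as many {\em slots of type $s$ at $v$} as the common multiplicity of the labels $(s,t)$ at $v$. For each neighbour $t$ of $s$, independently choose a uniformly random bijection from the half-edges at $v$ labelled $(s,t)$ to these slots.

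Each edge of $G$ now joins two slots. A slot of type $s$ has exactly one neighbour of type $t$ for every $st\in E(T)$. As $T$ is a tree, every component of this graph of slots is a copy of $T$. We are done if no component contains two slots at the same vertex.

Consider every possible path of slots and edges whose types form a path in $T$ and whose two end slots are at the same vertex of $G$. The event that this path appears is canonical, and we call it {\em bad}. A bad event involves at most $\ell$ edges and $\ell+1$ slots. Two related bad events share an edge or a slot.

Fix an edge or a slot $z$. The total probability of the bad events involving $z$ is at most the expected number of pairs of slots at the same vertex in the component of $z$. Expose this component outwards from $z$. Each new edge is determined by a bijection not examined before, so it is uniform among at least $N$ edges at a known vertex. Since $G$ is simple, it leads to any given vertex with probability at most $1/N$. If $z$ is an edge, its own two ends are distinct. So the expectation is at most $\binom{\ell+1}2/N$.

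Finally, $(2\ell+1)\binom{\ell+1}2/N\le2\ell^3/N=1/4$, and Lemma~\ref{lem:LLL} applies.
\end{proof}

The rest of the section is about finding balanced labellings.

\begin{lemma}\label{lem:remove}
Let $k\ge2\ell$, and let $H$ be an $8k$-edge-connected multigraph of minimum degree at least $8k$. Suppose that at most $\deg v/(16\ell)$ rooted trees, each with at most $\ell$ edges, are assigned to each vertex $v$. Then these trees have edge-disjoint pseudo-copies, rooted at the assigned vertices, whose removal leaves a $k$-edge-connected spanning subgraph.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sparse}, set aside $k$ edge-disjoint spanning trees of total degree at most $\deg v/4+2k\le\deg v/2$ at each $v$. Thick subgraphs of the rest have minimum degree at least $k\ge2\ell$. So Lemma~\ref{lem:requests} applies to the rest with $q=\ell$.
\end{proof}

The next lemma is a quantitative form of a theorem of Merker~\cite{Mer}, and we follow his proof, which builds on~\cite{BG,Tbistar}. Sharper bounds of this kind were obtained by Hasanvand~\cite{Has}. We give a short argument which also covers loops.

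\begin{lemma}\label{lem:merker}
Every $640\ell^2$-edge-connected multigraph $H$ without stubs and of size divisible by $\ell$ has a balanced labelling.
\end{lemma}

\begin{proof}
If $H$ has one vertex, then any $\ell$ loops form a pseudo-copy of $T$. Otherwise, let $F$ consist of the edges of a maximum cut $(A,B)$. By~\ref{F:cut}, $F$ is $320\ell^2$-edge-connected.

Remove a maximal family of edge-disjoint pseudo-copies of $T$ from $H-E(F)$. The edges left outside $F$ contain no subgraph of minimum degree at least $2\ell$. So each of them can be assigned to one of its ends, with fewer than $2\ell$ edges per vertex. By Lemma~\ref{lem:remove}, we can complete each of them, as a pendant edge, to a pseudo-copy of $T$ using edges of $F$. This leaves a $40\ell^2$-edge-connected bipartite multigraph of size divisible by $\ell$.

This multigraph has $16\ell^2+3\ell$ edge-disjoint spanning trees. Put $8\ell^2$ of them into a subgraph $F_A$ and another $8\ell^2$ into a subgraph $F_B$. By Theorem~\ref{thm:LTWZ}, orient the other edges so that each $a\in A$ has outdegree congruent to $-\deg_{F_A}a$, and each $b\in B$ has outdegree congruent to $-\deg_{F_B}b$. Add the edges leaving $A$ to $F_A$ and the others to $F_B$. By symmetry it suffices to label $F_A$, in which each $a\in A$ has degree $\ell n_a$ for some integer $n_a\ge8\ell$.

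Let $Y$ be a side of the bipartition of $T$ containing a leaf $y_0$. Write $d_y=\deg_T y$, so that $\sum_{y\in Y}d_y=\ell$. We partition $F_A$ into subgraphs $F_y$, $y\in Y$, such that
\begin{equation}\label{eq:Fy}
\deg_{F_y}a=d_yn_a\ \text{ for }a\in A,\qquad d_y\mid\deg_{F_y}b\ \text{ for }b\in B.
\end{equation}

By Lemma~\ref{lem:sparse}, $F_A$ has $4\ell$ edge-disjoint spanning trees of total degree at most $n_a+8\ell\le2n_a$ at each $a\in A$. They contain $2\ell$ edge-disjoint spanning closed trails. Cut these at their vertices in $B$ into trails of length two. At most $n_a$ of the short trails pass through $a$. Give $2d_y$ of the closed trails to each $y\ne y_0$. Their short trails form a $4d_y$-edge-connected path-graph $\Gamma_y$ on $B$.

We will orient $\Gamma_y$, and put the first edge of each of its trails into $F_y$ and the second into $F_{y_0}$. The number of edges at $a$ that a class receives in this way is at most $n_a$, and it does not depend on the orientations. So we can distribute all other edges in advance to satisfy the first condition in~\eqref{eq:Fy}. Then $d_y\mid e(F_y)$, and Theorem~\ref{thm:LTWZ} with $k=d_y$ gives an orientation of $\Gamma_y$ for which the second condition holds. For $y_0$ the second condition is trivial.

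By~\ref{F:werra}, split $F_y$ into $d_y$ classes having equal degrees at each vertex, one class for each neighbour $x$ of $y$. Label the edges of the class of $x$ by $(x,y)$ in $A$ and by $(y,x)$ in $B$. By~\eqref{eq:Fy}, this labelling is balanced.
\end{proof}

The main lemma of this section assumes no connectivity. Its proof uses the idea from~\cite{KT} of cutting off a highly connected part and replacing pairs of cut edges by new edges. Here the degrees are even and we may choose the residues. As a result no hyperedges arise, and the new edges behave exactly like ordinary ones.

\begin{lemma}\label{lem:residue}
Let $K=5120\ell^2$, and let $H$ be a multigraph whose degrees are even and at least $50K\ell$. There is a function $\rho:V(H)\to\mathbb Z$ with $\sum_v\rho(v)\equiv-e(H)$ and with the following property. Whenever each vertex $v$ is given at most $K$ stubs, of total weight congruent to $\rho(v)$, the multigraph $H$ with these stubs has a balanced labelling.
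\end{lemma}

\begin{proof}
We use induction on the number of vertices, the empty multigraph being trivial. Let $A$ be a minimal nonempty set with $d_H(A)\le2K$, possibly $A=V(H)$. If $A$ is partitioned into nonempty sets $A_1$ and $A_2$, then the number of edges between them is $(d_H(A_1)+d_H(A_2)-d_H(A))/2>K$. So $H[A]$ is $K$-edge-connected.

As all degrees are even, $d_H(A)=2p$ for some integer $p$. Pair up the edges leaving $A$. Let $H'$ be obtained from $H-A$ by adding, for each pair, an edge or a loop joining its two ends outside $A$. The degrees outside $A$ do not change, and $e(H')=e(H)-e(H[A])-p$. Define $\rho$ on $H'$ by induction, and extend it to $A$ in any way with $\sum_{v\in A}\rho(v)=-e(H[A])-p$. Then $\rho$ has the required sum.

Let stubs be given as in the statement, and take a balanced labelling of $H'$ with its stubs. Transfer the two labels of each new edge to the outer halves of the corresponding pair of cut edges. This determines the labels of their inner halves. These two labels are opposite, so by~\eqref{eq:weights} their total weight is congruent to $1$. Regard the inner halves as further stubs of $H[A]$. Now $H[A]$ has at most $3K$ stubs at each vertex, and their total weight is congruent to $-e(H[A])$.

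For each stub labelled $(s,t)$ at $v\in A$, assign to $v$ the component of $T-st$ containing $s$, rooted at $s$. This tree has $\ell-w(s,t)$ edges, and the natural labelling of its pseudo-copy is balanced once the stub is included. The degrees in $H[A]$ are at least $48K\ell$. By Lemma~\ref{lem:remove}, we can remove all these pseudo-copies from $H[A]$ and keep it $640\ell^2$-edge-connected. The number of remaining edges is congruent to $e(H[A])$ plus the total weight of the stubs, that is, to zero. Lemma~\ref{lem:merker} completes the labelling.
\end{proof}

\section{Proof of Theorem~\ref{thm:trees}}\label{sec:trees}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $G$ satisfy the assumptions, and note that $2\le m\le\ell$. By Lemma~\ref{lem:sparse} with $k=2$, there are $96m+1$ edge-disjoint spanning trees of total degree at most $\deg v/2+192m+2$ at each $v$. By~\ref{F:werra} applied to any orientation, the other edges split into two spanning subgraphs of minimum degree at least $2\cdot10^5\ell^4$. We partition $E(G)$ into three parts.
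\begin{itemize}
\item By~\ref{F:join}, add some edges of the last tree to the first subgraph to make all its degrees even. Call the result $G_1$. It satisfies the assumptions of Lemma~\ref{lem:residue}, which provides a function $\rho$.
\item Group the other trees into pairs and apply Lemma~\ref{lem:short} to the union of each pair. The resulting $48m$ path-trees form a path-graph $\Gamma$ on $V(G)$, of maximum degree at most $192m$ and with paths of length one or two. Let $G_0$ consist of the edges of these paths.
\item Let $G_2$ consist of all remaining edges. Its minimum degree is at least $2\cdot10^5\ell^4$.
\end{itemize}

We label $G_2$ first. Give it an almost balanced orientation, and split its arcs by~\ref{F:werra} into $\ell$ classes, one for each edge $st$ of $T$. Label the arcs of the class of $st$ by $(s,t)$ at their tails and by $(t,s)$ at their heads. At each vertex, the multiplicities of the $2\ell$ labels differ by at most one and are at least $8\ell^3$. In particular, these labels form a balanced multiset together with at most $2\ell$ extra labels.

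Next we use $G_0$ to adjust the weights.

\begin{claim}
Let $\sigma:V(G)\to\mathbb Z$ satisfy $\sum_v\sigma(v)\equiv e(G_0)$. Then $G_0$ can be labelled so that the labels at each vertex $v$ have total weight congruent to $\sigma(v)$, and form a balanced multiset together with at most $194\ell$ extra labels.
\end{claim}

\begin{inproof}
Direct the paths of $\Gamma$ arbitrarily. By~\eqref{eq:weights}, every labelling of $G_0$ has total weight congruent to $e(G_0)$. So whichever labelling we start from, the required changes of the vertex weights have sum divisible by $\ell$.

Let $t_0\dots t_q$ be a longest path in $T$ whose inner vertices all have degree two in $T$. The tree $T$ is the union of at most $2m-3$ paths with this property, so $q\ge\ell/(2m)$.

{\em Case 1: $q\ge3$.} For each path $v_0\dots v_a$ of $\Gamma$, where $a\in\{1,2\}$, we choose $x\in\{0,\dots,q-2\}$ and label the path as a copy of $t_x\dots t_{x+a}$. If $a=2$, the two labels at $v_1$ form a balanced multiset. So the only extra labels are those at the ends of the paths, and there are at most $192m$ of them at each vertex.

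Increasing $x$ by one lowers the weight at $v_0$ by one and raises the weight at $v_a$ by one. Thus, compared with the labelling in which all values are zero, the weight at $v$ changes by $\partial x(v)$. Since $q-2\ge q/3\ge\ell/(6m)$, Lemma~\ref{lem:flow} with $h=q-2$ and $p=6m$ provides suitable values.

{\em Case 2: $q\le2$.} Then $\ell\le4m$. Let $c_v$ be the number of paths of $\Gamma$ with middle vertex $v$. Consider two matroids on $E(\Gamma)$. The independent sets of the first are the unions of $12m$ forests. Those of the second are the sets containing at most $\lceil c_v/4\rceil$ paths with middle vertex $v$, for each $v$.

The set $E(\Gamma)$ is the disjoint union of four bases of the first matroid, and the constant vector $1/4$ lies in both independence polytopes. By Edmonds' theorem, some base $\Gamma'$ of the first matroid is independent in the second. It consists of $12m\ge3\ell$ edge-disjoint spanning trees of $\Gamma$.

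We assign an edge of $T$ to each path of $\Gamma$. Paths of length one get pendant edges. For a vertex $v$, write $c_v=g\ell+b$ with $0\le b<\ell$. On the paths with middle vertex $v$ we use every edge of $T$ exactly $g$ times, and then $b$ further pendant edges. Since $gm+b\ge\lceil mc_v/\ell\rceil\ge\lceil c_v/4\rceil$, we can arrange that all paths of $\Gamma'$ get pendant edges.

Suppose a path gets the edge $st$, where $t$ is the leaf if $st$ is pendant. We label each edge of the path by $(s,t)$ at its tail and by $(t,s)$ at its head. The middle vertex receives both labels, whatever the direction of the path. So the paths with middle vertex $v$ contribute a balanced multiset and fewer than $2\ell$ extra labels at $v$. Together with the ends of paths, this gives at most $194\ell$ extra labels.

A path of $\Gamma'$ contributes weight $1$ at its first vertex and weight $\ell\equiv0$ at its last vertex. Reversing it therefore moves one unit of weight, modulo $\ell$, from the former to the latter. Lemma~\ref{lem:flow}, applied to $\Gamma'$ with $h=1$ and $p=\ell$, tells us which paths to reverse.
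\end{inproof}

Let $\sigma(v)$ be $\rho(v)$ minus the total weight of the labels of $G_2$ at $v$. Since $\ell\mid e(G)$, we have
\[
\sum_v\sigma(v)\equiv-e(G_1)-e(G_2)\equiv e(G_0).
\]
Label $G_0$ according to the claim. At each vertex $v$, the labels of $G_0\cup G_2$ now consist of a balanced multiset and at most $196\ell$ extra labels. The total weight of the extra labels is congruent to $\rho(v)$.

Regard the extra labels as stubs of $G_1$, and label $G_1$ by Lemma~\ref{lem:residue}. The resulting labelling of $G$ is balanced. Every label occurs at least $8\ell^3$ times at every vertex, because this already holds in $G_2$. By Lemma~\ref{lem:glue}, $G$ has a $T$-decomposition.
\end{proof}

\end{document}
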